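\documentclass[prb,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Full-Zone Derivation of the Slater-Pauling Rule of the Full-Heusler
Alloys and its Extension to Disorder and Vacancies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Using compatibility relations and the min-max principle we study the minority
gap behind the rule $M_t=Z_t-24$ of the full-Heusler alloys Co$_2$YZ. We prove
that the accepted scheme of $sp$ and $d$ levels cannot be continued through the
Brillouin zone: with the Z $sp$ levels below the gap and the Y $d$ levels above
it, no choice of hoppings separates twelve bands. We replace it by a derivation
that needs no basis set. Given the occupation of a few states at $\Gamma$ and X,
twelve is the smallest possible number of bands below the gap, and it requires
a second $t_{2g}$ triplet in place of the accepted $t_{1u}$ one. These bands
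have a nonzero inversion index, which puts an orbital on every Co-Co bond.
Finally, for a class of $spd$ Hamiltonians we prove that the gap survives every
arrangement of the Y and Z atoms, and we find its edges exactly. With arbitrary
Co vacancies the rule becomes $M_t=Z_t-18N_{\rm Co}+2N_b$, where $N_b$ counts the
Co-Co bonds.
\end{abstract}

\maketitle

\section{Introduction\label{s1}}

Half-metals conduct in one spin direction only, and since the work of de Groot
and collaborators\cite{groot} the Heusler alloys have been their most studied
family. The search for new members is guided by the Slater-Pauling (SP) rule.
Galanakis, Dederichs and Papanikolaou\cite{GDP} (GDP) showed that the spin
moment of the half-metallic full-Heusler alloys, in $\mu_B$, is $M_t=Z_t-24$,
with $Z_t$ the number of valence electrons. They explained the twelve occupied
minority bands by a level scheme at $\Gamma$. It contains four $sp$ states,
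five Co-Mn bonding states, and a Co $t_{1u}$ triplet which the gap separates
from an empty Co $e_u$ doublet. Fujii \textit{et al.}\cite{Fujii} had taken the
highest triplet to be $t_{2g}$. GDP chose $t_{1u}$ because the state has little
Mn weight, while noting that their projection does not distinguish the two.

The scheme of GDP has become the standard one.\cite{review} Skaftouros
\textit{et al.}\cite{Skaf} adapted it to the inverse Heusler alloys, and Faleev
\textit{et al.}\cite{Faleev} related the rule to chemical order through an
orbital coupling model. Butler \textit{et al.}\cite{Butler} used an exact gap
theorem for bipartite lattices, which excludes Co-Co hopping and gives five $d$
states per pair of atoms. Calculations show that the half-metallicity
tolerates disorder between the Y and Z sites,\cite{Miura} and that a count of
six electrons per atom also works at intermediate compositions such as
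Fe$_{1.5}$TiSb.\cite{Nagh} In chemistry, Fredrickson and
collaborators\cite{Yannello,Miyazaki} assign $18-n$ electrons to a transition
metal atom with $n$ metal-metal bonds, which is twelve for a simple cubic
network. We know of no derivation, however, that follows the twelve bands
through the zone or proves that the gap persists under disorder.

Here we address both points analytically. Our tools are the compatibility
relations\cite{BSW} in their modern use as constraints on
gaps,\cite{Bradlyn,Po} and a bond decomposition of the kind introduced by Weaire
and Thorpe.\cite{WT} In Section~\ref{s2} we show that the accepted scheme gives
no gap. In Section~\ref{s3} we derive the number twelve, the symmetry of the
bands and a bound on the gap. In Section~\ref{s4} we treat disordered and
off-stoichiometric alloys, and Section~\ref{s5} contains our conclusions.

\section{Ordered C\lowercase{o}$_2$YZ compounds\label{s2}}

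We write Co for the atom that occurs twice in the formula, although it may also
be Fe, Ru or another element, and keep the letter X for the zone-boundary point.
We consider the valence states of one spin direction, in a one-electron
description without spin-orbit coupling. The unit of length is half the cubic
lattice constant. The Y and Z atoms then occupy the integer points with even and
odd coordinate sum. The Co atoms form a simple cubic network on the points with
three half-integer coordinates. The space group is $Fm\bar3m$, with the full
point group $O_h$ about the Y atom at the origin.

We say that $N$ bands lie below a gap if bands $N$ and $N+1$ touch nowhere, and
we call these $N$ bands occupied. By $E$ we denote an energy inside the gap. It
may depend on $\bm k$, so a small indirect overlap is allowed. When the Fermi
level lies in a true gap, $M_t=Z_t-2N$.

At $\Gamma$ and at ${\rm X}=(0,0,\pi)$ each Co orbital gives two Bloch states.
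Their amplitudes on the network are $1$ and $\sin\pi x\sin\pi y\sin\pi z$ at
$\Gamma$, and $\sin\pi z$ and $\sin\pi x\sin\pi y$ at X. These patterns
transform like $1$, $xyz$, $z$ and $xy$. Multiplying them by the orbital gives
Table~\ref{t1}. We write $e$ and $t_2$ for the Co $d$ doublet and triplet.

\begin{table}
\caption{Symmetry of the Bloch states at $\Gamma$ (group $O_h$) and X (group
$D_{4h}$). The Co columns are labelled by the sign pattern. At $\Gamma$ the Y
and Z orbitals transform as in the column labelled 1.\label{t1}}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & \multicolumn{2}{c}{Co, $\Gamma$} & \multicolumn{2}{c}{Co, X} & Y or Z, X\\
orbital & $1$ & $xyz$ & $z$ & $xy$ & \\ \hline
$s$             & $A_{1g}$ & $A_{2u}$ & $A_{2u}$ & $B_{2g}$ & $A_{1g}$\\
$p_z$           & $T_{1u}$ & $T_{2g}$ & $A_{1g}$ & $B_{1u}$ & $A_{2u}$\\
$p_x,p_y$       & $T_{1u}$ & $T_{2g}$ & $E_g$    & $E_u$    & $E_u$\\
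$d_{3z^2-r^2}$  & $E_g$    & $E_u$    & $A_{2u}$ & $B_{2g}$ & $A_{1g}$\\
$d_{x^2-y^2}$   & $E_g$    & $E_u$    & $B_{2u}$ & $A_{2g}$ & $B_{1g}$\\
$d_{xy}$        & $T_{2g}$ & $T_{1u}$ & $B_{1u}$ & $A_{1g}$ & $B_{2g}$\\
$d_{xz},d_{yz}$ & $T_{2g}$ & $T_{1u}$ & $E_u$    & $E_g$    & $E_g$
\end{tabular}
\end{ruledtabular}
\end{table}

Let $\Gamma[\rho]$ and $X[\rho]$ be the numbers of times that the
representation $\rho$ occurs among the occupied states at the two points. Below
a gap the projector on these states is continuous in $\bm k$. The multiplicity
of each representation of $C_{4v}$ is therefore constant on the line
$(0,0,k)$. For $\Delta_1$, $\Delta_2$, $\Delta_1'$, $\Delta_2'$ and $\Delta_5$,
in this order, this means
\begin{align}
X[A_{1g}]+X[A_{2u}]&=\Gamma[A_{1g}]+\Gamma[E_g]+\Gamma[T_{1u}],\label{d1}\\
X[B_{1g}]+X[B_{2u}]&=\Gamma[A_{2g}]+\Gamma[E_g]+\Gamma[T_{2u}],\label{d2}\\
X[A_{2g}]+X[A_{1u}]&=\Gamma[A_{1u}]+\Gamma[E_u]+\Gamma[T_{1g}],\label{d1p}\\
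X[B_{2g}]+X[B_{1u}]&=\Gamma[A_{2u}]+\Gamma[E_u]+\Gamma[T_{2g}],\label{d2p}\\
X[E_g]+X[E_u]&=\Gamma[T_{1g}]+\Gamma[T_{2g}]\nonumber\\
&\quad+\Gamma[T_{1u}]+\Gamma[T_{2u}].\label{d5}
\end{align}
There is a second path between the two points. The line $(k,k,0)$ ends at
$(\pi,\pi,0)$, which differs from X by the reciprocal lattice vector
$(\pi,\pi,-\pi)$. Every point of this line is invariant under the mirror
$z\to-z$, so the number of occupied mirror-odd states is constant on it:
\begin{align}
&X[A_{1u}]+X[A_{2u}]+X[B_{1u}]+X[B_{2u}]+2X[E_g]\nonumber\\
&\quad=\Gamma[A_{1u}]+\Gamma[A_{2u}]+\Gamma[T_{1u}]+\Gamma[T_{2u}]\nonumber\\
&\qquad+2\Gamma[E_u]+2\Gamma[T_{1g}]+2\Gamma[T_{2g}].\label{mir}
\end{align}
These relations are linear. They also hold for the bands formed by any complete
shell of orbitals.

The accepted scheme uses the Co $d$, Y $d$ and Z $sp$ orbitals. In a compound
like Co$_2$MnGe its natural setting has the $sp$ levels below the gap and the
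minority Mn $d$ levels above it. This setting admits no gap at twelve bands.

\textit{Result 1. Let the basis consist of the Co $d$ orbitals and any shells
on Y and Z, with arbitrary hoppings that respect the space group. Let $H_{YZ}$
be the block of the Hamiltonian that does not involve Co. Suppose that at
$\Gamma$ and at X it has four states below $E$, with the symmetries of the Z
$s$ and $p$ orbitals, and all its other states above $E$. Then $E$ cannot lie
in a gap with twelve bands below it.}

To prove this, let $B$ be the block that couples Co to Y and Z. At $\Gamma$ and
at X form the $10\times10$ matrix
\begin{equation}
K=H_{\rm Co}-E-B\,(H_{YZ}-E)^{-1}B^\dagger .\label{schur}
\end{equation}
Block elimination makes $H-E$ congruent to $K\oplus(H_{YZ}-E)$, by a
transformation that commutes with the group of $\bm k$. By Sylvester's law of
inertia the two matrices have the same number of negative eigenvalues in each
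representation. If $N=12$, then $K$ has eight negative and two positive
eigenvalues. The occupied representations are thus those of the Z $sp$ and Co
$d$ shells with two Co $d$ states removed. By linearity, the two removed states
must satisfy Eqs.~(\ref{d1})--(\ref{mir}) on their own.

According to Table~\ref{t1} they form either $E_u$ or $E_g$ at $\Gamma$.
Suppose they form $E_u$. Since the Co $d$ states contain no $A_{1u}$,
Eq.~(\ref{d1p}) requires $A_{2g}$ at X. This state is even under the mirror, so
the left side of Eq.~(\ref{mir}) is at most 1, while the right side is 2.
Suppose instead that they form $E_g$. Since the Co $d$ states contain no
$B_{1g}$, Eq.~(\ref{d2}) requires $B_{2u}$ at X. The left side of
Eq.~(\ref{mir}) is then at least 1, while the right side is 0. Both cases are
impossible, which proves the result.

The proof is unchanged for a nonorthogonal basis with overlap $S$, if $H-E$ is
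replaced by $H-ES$. Moving the Z $p$ level above the gap does not help, since
the same elimination then gives $N\le 11$. The levels can thus be ordered at
$\Gamma$ as GDP drew them, but the two $e_u$ bands cannot be detached from the
other eight Co bands. As the gap does exist in first-principles calculations,
its origin must be different.

\section{Origin of the twelve minority bands\label{s3}}

We now allow any one-electron Hamiltonian with the symmetry of the crystal, for
example the Kohn-Sham one. We use three conditions on its gap.
\begin{itemize}
\item[(a)] At $\Gamma$ the occupied states include $A_{1g}$, $T_{1u}$, $E_g$
and $T_{2g}$, and include neither $E_u$ nor $A_{2u}$.
\item[(b)] At X they include $B_{2g}$ and $B_{1u}$.
\item[(c)] At X they also include $A_{1g}$ and $B_{2u}$.
\end{itemize}
The number of bands is not assumed. Condition (a) keeps the four lowest levels
of GDP and leaves the Co-Co antibonding $e$ and $s$ states empty. In (c) the
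$A_{1g}$ state is supplied by the deep Z $s$ band.

The other three states at X are Co $d$ states. By the variational principle,
each representation is occupied as soon as one trial state of that symmetry has
its mean energy below the gap. Let $\epsilon_e$ and $\epsilon_t$ be the Co
levels, and $V_\sigma<0$, $V_\pi>0$ and $V_\delta$ the two-centre $dd$
integrals\cite{SK} between neighbours on the network. Summing over the six
neighbours gives the mean energies
\begin{align}
\Gamma,\ E_g\ {\rm and}\ E_u:&\quad\epsilon_e\pm3(V_\sigma+V_\delta),\nonumber\\
\Gamma,\ T_{2g}\ {\rm and}\ T_{1u}:&\quad\epsilon_t\pm(4V_\pi+2V_\delta),
\nonumber\\
{\rm X},\ B_{2g}:&\quad\epsilon_e+V_\sigma-3V_\delta,\label{levels}\\
{\rm X},\ B_{2u}:&\quad\epsilon_e+3V_\sigma-V_\delta,\nonumber\\
{\rm X},\ B_{1u}:&\quad\epsilon_t+4V_\pi-2V_\delta.\nonumber
\end{align}
Apart from the small $V_\delta$, the $B_{2g}$ and $B_{2u}$ states lie
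$4|V_\sigma|$ and $6|V_\sigma|$ below the $e_u$ level, which GDP find just
above the Fermi level. The $B_{1u}$ state is degenerate with their Co-Co
$t_{2g}$ hybrid, which they place below the occupied $t_{1u}$ one. Conditions
(b) and (c) therefore express the usual picture of a filled Co $t_2$ band and
filled bonding $e$ states.

\textit{Result 2. Conditions (a) and (b) imply $N\ge12$. If $N=12$, the
occupied states at $\Gamma$ are}
\begin{equation}
A_{1g}+E_g+T_{1u}+2T_{2g}.\label{G}
\end{equation}
\textit{If (c) holds as well, those at X are}
\begin{equation}
2A_{1g}+B_{2g}+E_g+A_{2u}+B_{1u}+B_{2u}+2E_u.\label{X}
\end{equation}

By (b) the left side of Eq.~(\ref{d2p}) is at least 2, and by (a) its right
side equals $\Gamma[T_{2g}]$. Two $T_{2g}$ triplets are therefore occupied.
With the other states in (a) this gives $N\ge1+2+3+3+3=12$, and equality gives
Eq.~(\ref{G}).

For $N=12$ the right sides of Eqs.~(\ref{d1})--(\ref{mir}) are then 3, 1, 0, 2,
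3 and 5. Conditions (b) and (c) with Eqs.~(\ref{d2})--(\ref{d2p}) give
$X[B_{2u}]=X[B_{2g}]=X[B_{1u}]=1$ and $X[B_{1g}]=X[A_{2g}]=X[A_{1u}]=0$.
Equation~(\ref{mir}) reduces to $X[A_{2u}]+2X[E_g]=3$. Since
$X[A_{1g}]\ge1$, Eq.~(\ref{d1}) gives $X[A_{2u}]\le2$, and so
$X[A_{2u}]=X[E_g]=1$. Equations~(\ref{d1}) and (\ref{d5}) now give
Eq.~(\ref{X}).

The offset 24 is thus the smallest one compatible with (a) and (b). The only
$T_{1u}$ triplet is the low-lying one of $p$ character, so both higher triplets
are $T_{2g}$, as Fujii \textit{et al.} assumed. The assignment of GDP has a
single $T_{2g}$ triplet. By Eq.~(\ref{d2p}) it would force either $B_{2g}$ or
$B_{1u}$ to be empty at X. The two assignments also differ observably. The
transition from the top of the valence band at $\Gamma$ to the $e_u$ level is
dipole allowed for $T_{2g}$ and forbidden by parity for $T_{1u}$.

Table~\ref{t1} shows where the second triplet comes from. If $H_{YZ}$ has no
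$T_{2g}$ state below the gap, the elimination in Eq.~(\ref{schur}) requires two
such triplets on Co. In an $spd$ basis these are the $t_2$ orbitals and the
\emph{$p$ orbitals}, which the accepted scheme omits. A small Mn weight is no
objection to $T_{2g}$ symmetry, because the Mn triplet couples to only one
linear combination of the two Co triplets.

Next we locate the twelve states in real space. Let $\chi_\Gamma$ and $\chi_X$
be the traces of the inversion over the occupied states, and define
\begin{equation}
\nu=(\chi_\Gamma-\chi_X)/8 .
\end{equation}

\textit{Result 3. Under (a)--(c), a group of twelve bands has $\nu=1$. In any
symmetric basis of localized orbitals for these bands, the midpoint of every
Co-Co bond carries one more even orbital than odd ones. No basis centred on the
atoms exists, even after further atom-centred bands are added.}

Equations~(\ref{G}) and (\ref{X}) give $\chi_\Gamma=6$ and $\chi_X=-2$, so
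$\nu=1$. An orbital at $\bm\tau$ contributes to these traces only if
$2\bm\tau$ is a lattice vector. It then contributes its parity times
$e^{2i\bm k\cdot\bm\tau}$. There are eight such points in the primitive cell:
the Y site, the Z site and six equivalent bond midpoints. On Y and Z the phase
is 1 at both $\Gamma$ and X, so these orbitals drop out of $\nu$. At the
midpoints $2\bm\tau=(1,\pm1,0)$, $(1,0,\pm1)$ and $(0,1,\pm1)$, and the phases
add up to 6 at $\Gamma$ and to $-2$ at X. Hence $\nu$ is the number of even
minus the number of odd orbitals on one midpoint, which proves the result.

The representations in Eqs.~(\ref{G}) and (\ref{X}) are those of six Co $t_2$
orbitals and six even bond orbitals. This is the bonding picture of the $18-n$
rule,\cite{Yannello} and here the bond orbitals are forced by symmetry. In the
language of Ref.~\onlinecite{Bradlyn} the atomic limit is obstructed, a
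property that has been surveyed compound by compound for other
insulators.\cite{Xu} In particular the gap must close if all hoppings are
switched off symmetrically. On-site splittings alone cannot produce it.

The same analysis bounds the width of the gap.

\textit{Result 4. Take an orthogonal two-centre model with $s$, $p$ and $d$
orbitals on all atoms and a diagonal on-site matrix. Let the Co-Co hopping be
limited to neighbours on the network, all other hoppings being arbitrary. A gap
that has the Co $d$ state $B_{1u}$ at X below it and the $E_u$ state at
$\Gamma$ above it obeys}
\begin{equation}
E_{\rm gap}\le\epsilon_e-\epsilon_t-3V_\sigma-4V_\pi-V_\delta.\label{bound}
\end{equation}

In Table~\ref{t1} the representation $E_u$ occurs only once at $\Gamma$. At X
the representation $B_{1u}$ occurs only for Co $d_{xy}$ and Co $p_z$. These two
states have different sign patterns. The Co block does not mix them, since it
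has the translation symmetry of the simple cubic network. Both states in the
statement are therefore exact eigenstates with the energies (\ref{levels}), and
the difference of these energies is Eq.~(\ref{bound}).

With the canonical ratios\cite{Andersen}
$V_\sigma:V_\pi:V_\delta=-6:4:-1$ the bound is
$\epsilon_e-\epsilon_t+\frac12|V_\sigma|$. The $e_u$-$t_{1u}$ splitting of the
network is instead $\epsilon_e-\epsilon_t+\frac{35}{6}|V_\sigma|$, because for
$V_\pi>0$ the $t_{1u}$ state is the \emph{bonding} one. The gap is thus limited
by a near cancellation between the $\sigma$ and $\pi$ antibonding energies. It
can be small without the Co-Co interaction being weak.

\section{Other Heusler alloys: disorder and vacancies\label{s4}}

So far we have assumed that a gap exists. We now prove its existence, without
using any symmetry, for a class of Hamiltonians that includes the Co $s$ and
$p$ orbitals.

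\subsection{Counting the minority states}

Take a periodic cell of $L^3$ network sites, with $L\ge4$ even. Any subset of
$N_{\rm Co}$ sites is occupied, and $N_b$ is the number of bonds, that is, of
neighbouring pairs with both sites occupied. The cube centres hold Y atoms, Z
atoms, other atoms or vacancies in any arrangement. A state has amplitudes
$s_i$, $\bm p_i$, $\bm e_i$ and $\bm t_i$ on the nine orbitals of Co atom $i$.
We collect all the $\bm t_i$ in a vector $t$, and all amplitudes on the cube
centres in a vector $v$.

For each of the six directions $\bm n$ of the network define
\begin{equation}
\phi_{i\bm n}=\alpha s_i+\beta\,\bm n\cdot\bm p_i
+\gamma\,\bm d_{\bm n}\cdot\bm e_i ,
\end{equation}
with real $\alpha$, $\beta$, $\gamma$, and put $\phi_{i\bm n}=0$ on a vacancy.
Here $\bm d_{\bm n}=\bm d_{-\bm n}$ is the unit vector in the $e$ doublet that
represents the orbital $3(\bm n\cdot\bm r)^2-r^2$. The vectors $\bm d_x$,
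$\bm d_y$ and $\bm d_z$ make angles of $120^\circ$. The cross terms therefore
cancel in
\begin{equation}
\sum_{\bm n}|\phi_{i\bm n}|^2=6\alpha^2|s_i|^2+2\beta^2|\bm p_i|^2
+3\gamma^2|\bm e_i|^2 .\label{sum}
\end{equation}
We call a pair of sites $i$ and $j=i+\bm n$ a link if at least one of them is
occupied. There are $6N_{\rm Co}-N_b$ links. Let $\ell$ be the vector of the
link amplitudes $\phi_{i\bm n}+\phi_{j,-\bm n}$. The Hamiltonian is defined by
the quadratic form
\begin{align}
\langle H\rangle={}&\sum_i h_i
-2\,{\rm Re}\sum_{\rm bonds}\phi_{i\bm n}^*\phi_{j,-\bm n}
+t^\dagger Tt\nonumber\\
&+v^\dagger Dv+2\,{\rm Re}\;v^\dagger(U\ell+U't),\label{H}
\end{align}
where $h_i=\epsilon_s|s_i|^2+\epsilon_p|\bm p_i|^2+\epsilon_e|\bm e_i|^2$. The
levels and $\alpha$, $\beta$, $\gamma$ may differ from atom to atom. The
matrices $T$ and $D$ are Hermitian, and $U$ and $U'$ are arbitrary.

The model makes two idealizations. First, the $s$, $p$ and $e$ orbitals on the
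network interact only by $\sigma$ hopping of product form, with
$V_{ss\sigma}=-\alpha^2$, $V_{pp\sigma}=\beta^2$, $V_\sigma=-\gamma^2$ and
geometric means for the mixed integrals. Second, the cube centres couple to
these orbitals only through the link amplitudes. A Y $d_{xy}$ orbital, for
instance, has its lobes directed at the midpoints of four cube edges and
couples to those four links. No coupling is assumed to be weak.

\textit{Result 5. Let $N_0=9N_{\rm Co}-N_b$.}

\textit{(i) At most $N_0$ eigenvalues lie below $E_c$, provided that on every
Co atom}
\begin{equation}
\min(\epsilon_s+6\alpha^2,\ \epsilon_p+2\beta^2,\ \epsilon_e+3\gamma^2)\ge E_c
\label{C}
\end{equation}
\textit{and that $D+UU^\dagger\ge E_c$.}

\textit{(ii) At least $N_0$ eigenvalues lie at or below $E_v$, provided that
$T\le E_v$ and that on every Co atom, for all amplitudes,}
\begin{equation}
h_i-\sum_{\bm n\ \rm bonded}|\phi_{i\bm n}|^2\le
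E_v\,(|s_i|^2+|\bm p_i|^2+|\bm e_i|^2).\label{F}
\end{equation}

\textit{If both sets of conditions hold with $E_v<E_c$, the interval
$(E_v,E_c)$ is a gap with exactly $N_0$ states below it.}

For (i) we note that on every link, including those that end on a vacancy,
\begin{align}
-2\,{\rm Re}\,\phi_{i\bm n}^*\phi_{j,-\bm n}={}&|\phi_{i\bm n}|^2
+|\phi_{j,-\bm n}|^2\nonumber\\
&-|\phi_{i\bm n}+\phi_{j,-\bm n}|^2 .
\end{align}
Summing over the links and completing a square, we obtain for $t=0$
\begin{align}
\langle H\rangle={}&\sum_i\Big(h_i+\sum_{\bm n}|\phi_{i\bm n}|^2\Big)
+v^\dagger(D+UU^\dagger)v\nonumber\\
&-\|\ell-U^\dagger v\|^2 .\label{square}
\end{align}
The equations $t=0$ and $\ell=U^\dagger v$ impose at most
$3N_{\rm Co}+(6N_{\rm Co}-N_b)=N_0$ linear constraints. On their solutions the
last term vanishes, and Eqs.~(\ref{sum}) and (\ref{C}) give $H\ge E_c$. The
min-max principle then allows at most $N_0$ eigenvalues below $E_c$.

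For (ii) let $\mathcal P$ be the space of states with $v=0$ and
$\phi_{i\bm n}=\phi_{j,-\bm n}$ on every bond. Its dimension is at least
$9N_{\rm Co}-N_b=N_0$. On $\mathcal P$ the hopping term of a bond equals
$-|\phi_{i\bm n}|^2-|\phi_{j,-\bm n}|^2$. Hence $\langle H\rangle$ is
$t^\dagger Tt$ plus the sum of the left sides of Eq.~(\ref{F}), and $H\le E_v$
on $\mathcal P$. The min-max principle gives at least $N_0$ eigenvalues at or
below $E_v$, which completes the proof.

When the Fermi level lies in this gap, the moment of the cell is
\begin{equation}
M_t=Z_t-18N_{\rm Co}+2N_b .\label{rule}
\end{equation}
The number $N_0$ is the $18-n$ count\cite{Yannello} for one spin direction.
Result 5 turns this count into a spectral gap that is uniform in the size and
configuration of the cell. The condition on $D$ holds whenever the Y and Z
states lie above $E_c$. It also admits deeper levels if $UU^\dagger$ is large
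enough on them. Any term of norm $\eta$ added to Eq.~(\ref{H}) moves each
eigenvalue by at most $\eta$. The count and the rule therefore persist outside
the idealized model as long as $2\eta<E_c-E_v$.

\subsection{Disorder on the Y and Z sites}

Let the network be complete, with identical atoms. Then $N_b=3N_{\rm Co}$, and
Eq.~(\ref{rule}) is the 24-electron rule. By part (i), twelve per formula unit
is the \emph{largest} number of states that can lie below $E_c$, however
strongly Y and Z are coupled. This complements the lower bound of Result 2.

Take $T$ to consist of the level $\epsilon_t$ and the hopping $V_\pi>0$, with
$V_\delta=0$. Each $t_2$ orbital then has four partners, so
$T\le\epsilon_t+4V_\pi$. We choose
\begin{equation}
E_v=\epsilon_t+4V_\pi,\qquad E_c=\epsilon_e+3\gamma^2 .\label{edges}
\end{equation}
By Eq.~(\ref{sum}), condition (\ref{F}) becomes
\begin{equation}
\max(\epsilon_s-6\alpha^2,\ \epsilon_p-2\beta^2,\ \epsilon_e-3\gamma^2)\le E_v.
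\end{equation}
These are the bonding $A_{1g}$, $T_{2g}$ and $E_g$ levels of the network at
$\Gamma$, so the atomic $s$ and $p$ levels may lie far above the gap. As an
illustration, not a fit, take in eV $\epsilon_e=\epsilon_t=-1$,
$\epsilon_s=3$, $\epsilon_p=3.5$, $\alpha^2=1$, $\beta^2=2$, $\gamma^2=0.4$,
$V_\pi=0.2$ and $D\ge0.2$. All conditions then hold with $E_c=-E_v=0.2$, for
any $U$ and $U'$.

\textit{Result 6. Let the conditions of Result 5 hold with the energies
(\ref{edges}) and $E_v<E_c$. Let the cube centres carry $s$, $p$ and $d$
orbitals. Let $U'$ couple each centre to its eight Co neighbours only, in a way
that respects the three $\{100\}$ mirror planes through it. Then for every
arrangement of the Y and Z atoms the gap is exactly}
\begin{equation}
E_{\rm gap}=\epsilon_e-\epsilon_t-3V_\sigma-4V_\pi .
\end{equation}

It is enough to find an eigenstate at each edge. An $e$ orbital with the
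pattern $\sin\pi x\sin\pi y\sin\pi z$ has $\ell=0$. It does not couple to the
centres, and by Eq.~(\ref{square}) it is an eigenstate with energy $E_c$. The
$d_{xy}$ orbital with the pattern $\sin\pi z$ is an eigenvector of $T$ with
energy $E_v$. It is odd under all three mirrors through any cube centre. No
$s$, $p$ or $d$ orbital has this property, so $U't=0$ and the state is an
eigenstate of $H$.

The bound (\ref{bound}) is thus attained. Within the model, disorder between Y
and Z leaves both band edges unchanged, in line with the tolerance found by
Miura \textit{et al.}\cite{Miura}

In the ordered crystal, with $\alpha\beta\gamma\ne0$, the space $\mathcal P$
consists of the $t_2$ orbitals and one even orbital per bond. A vector of
$\mathcal P$ orthogonal to all occupied states would have mean energy at least
$E_c$, which is impossible. The occupied projector therefore maps $\mathcal P$
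one-to-one onto the occupied space, and it commutes with the space group. The
model thus realizes Eqs.~(\ref{G}) and (\ref{X}) with $\nu=1$.

\subsection{Compounds with Co vacancies}

Let a cell of $n$ formula units contain $N_v$ vacancies on the network, and let
$N_{vv}$ be the number of neighbouring vacancy pairs. Then
$N_{\rm Co}=2n-N_v$ and $N_b=6n-6N_v+N_{vv}$, so Eq.~(\ref{rule}) reads
\begin{equation}
M_t=Z_t-24n+6N_v+2N_{vv}.\label{vac}
\end{equation}
If all vacancies lie on one of the two fcc sublattices, $N_{vv}=0$. The offset
per formula unit of Co$_{1+x}$YZ is then $18+6x$, however the vacancies are
distributed. This contains the half-Heusler value 18, the value 21 of
Fe$_{1.5}$TiSb\cite{Nagh} and the full-Heusler value 24. The last term of
Eq.~(\ref{vac}) is absent from the count of six electrons per atom. It predicts
that at fixed composition each pair of adjacent vacancies raises the moment by
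$2\,\mu_B$, as long as the Fermi level stays in the gap.

Condition (\ref{F}) is more demanding for an atom that has lost neighbours. It
holds for every vacancy pattern if
$\epsilon_s,\epsilon_p,\epsilon_e\le E_v$, which is compatible with
Eq.~(\ref{C}) for sufficiently strong $\sigma$ hopping. The $s$ and $p$
orbitals must then be read as effective ones that include the bonding to Z, as
they are in the $18-n$ picture.

\section{Conclusions\label{s5}}

We have shown that the accepted $t_{1u}$-$e_u$ scheme, with the Z $sp$ levels
filled and the Y $d$ levels empty, cannot open a twelve-band gap in the $L2_1$
structure. The number twelve follows instead from the connectivity of the bands
between $\Gamma$ and X. Under conditions (a)--(c) it is the smallest possible
count, it requires two $t_{2g}$ triplets, and it places an orbital on every
Co-Co bond. For the Hamiltonians of Section~\ref{s4} we have proved that the gap
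exists for any disorder on the Y and Z sites, found its edges exactly, and
extended the rule to $M_t=Z_t-18N_{\rm Co}+2N_b$.

We have made no first-principles calculations. Applying Results 2 and 3 to a
given compound requires conditions (a)--(c), which can be read from the
symmetry labels at two $\bm k$ points. Results 4--6 hold for the stated models,
whose parameters we have not fitted to any material. As in all forms of the SP
rule, whether the Fermi level falls inside the gap is decided by the
self-consistent exchange splitting.

\end{document}
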